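\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

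\begin{document}

\title{Exceptional coefficients for Fermat-type equations of signature $(r,r,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $r\geq7$. We prove that the equation
$$x^r+y^r=Cz^p$$
has no non-trivial primitive solutions for all large primes $p$ whenever $C$ has no prime factor congruent to $1$ modulo~$r$ and the radical of $C$ lies outside a finite set depending only on~$r$. A quantitative version allows arbitrary prime factors and gives the same conclusion for a set of coefficients $C$ of density one. The proof compares the Frobenius traces of three families of Frey curves modulo~$64$, and attaches to each remaining coefficient a rational point on a modular curve of genus at least two.
\end{abstract}

\maketitle

\section{Introduction}

Let $r\geq7$ be a prime and $C$ a positive integer. This paper concerns the equation
\begin{equation}\label{eq:rrp}
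x^r+y^r=Cz^p
\end{equation}
with a varying prime exponent $p$. An integer solution $(a,b,c)$ is called \emph{primitive} when $a$ and $b$ are coprime, and \emph{non-trivial} when $abc\neq0$. We say that $C$ is \emph{exceptional} if non-trivial primitive solutions exist for infinitely many~$p$. Each single exponent contributes finitely many primitive solutions by Darmon--Granville \cite{DG}, so a coefficient that is not exceptional admits only finitely many non-trivial ones in all. A sum of the $r$-th powers of two nonzero coprime integers is exceptional, and the $abc$ conjecture predicts that no other $C$ is. By Zsigmondy's theorem, it predicts in particular that every exceptional $C>2$ has a prime factor $q\equiv1\pmod r$.

Most work on \eqref{eq:rrp} for general $r$ uses the modular method over $K=\Q(\zeta_r)^+$, following Freitas \cite{Recipes}. For $C=1$, large $p$ and certain $r$, Mocanu \cite{Mocanu} excludes solutions with $c$ even, and Billerey--Chen--Dieulefait--Freitas \cite{Legendre} exclude those with $c$ an odd multiple of~$r$. Freitas--Najman \cite{FN} treat a positive density of exponents under a divisibility condition on $a+b$. Kara--Mocanu--\"Ozman \cite{KMO} treat all $C$ prime to $r$, assuming the weak Frey--Mazur and Eichler--Shimura conjectures. The result closest to ours is a recent unconditional theorem of Freitas \cite[Theorem~1.1]{Freitas}. For each $r\geq11$ it provides a finite set $\cL_r$ of primes, constructed from spaces of Hilbert newforms, such that $C>2$ is not exceptional if it is prime to $3r$, has no prime factor $q\equiv1\pmod r$, and is divisible by every prime in~$\cL_r$.

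We show that no prescribed divisors are needed, and we allow all primes to divide~$C$. Write $\rad(C)$ for the product of the primes dividing $C$.

\begin{theorem}\label{thm:main}
For every prime $r\geq7$ there is a constant $M_r$ with the following property. Let $\Sigma$ be a finite set of primes congruent to $1$ modulo~$r$. As $C$ runs over the exceptional integers whose prime factors $q\equiv1\pmod r$ all lie in $\Sigma$, the radical $\rad(C)$ takes at most $M_r^{1+|\Sigma|}$ values.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $r\geq7$ be prime.
\begin{enumerate}
\item There is a constant $P_r$ such that, if $C$ has a prime factor larger than $P_r$ and no prime factor $q\equiv1\pmod r$, then \eqref{eq:rrp} has no non-trivial primitive solutions once $p$ is large in terms of $r$ and~$C$.
\item The exceptional integers have density zero. More precisely, as $X\to\infty$, their number up to $X$ is
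\[
O_r\left(\frac{X\log\log X}{(\log X)^{1-1/(r-1)}}\right).
\]
\end{enumerate}
\end{corollary}

Part (i) implies the theorem of \cite{Freitas} with $\cL_r=\{\ell\}$ for \emph{any} large prime $\ell\not\equiv1\pmod r$, and removes the conditions at $3$ and~$r$. It covers all but finitely many squarefree $C$ without prime factors $q\equiv1\pmod r$. The coefficients treated in \cite{Freitas} have density zero, while those in part (ii) have density one.

We do not prove the full prediction: finitely many radicals remain unresolved for each $\Sigma$, and $P_r$ is ineffective. For some $r$ a shorter argument gives explicit coefficients.

\begin{theorem}\label{thm:explicit}
Let $r\geq7$ be a prime modulo which $2$ has even order and $3$ has order divisible by~$4$. Suppose that $3\nmid C$, that $C$ has a prime factor other than $2$ and $r$, and that all its prime factors other than $r$ have even order modulo~$r$. Then $C$ is not exceptional.
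\end{theorem}

The hypothesis on $r$ holds if $r\equiv5\pmod{24}$. It also holds for $r=17$, $257$ and $65537$, where every prime $q\not\equiv0,1\pmod r$ has even order. For these three primes the theorem of \cite{Freitas} therefore holds with $\cL_r=\emptyset$, except possibly when $C$ is a power of~$2$.

Here is an outline of the proof of Theorem~\ref{thm:main}. As in \cite{Freitas}, we combine Frey curves whose lowered level is supported on $2$, $r$ and $\Sigma$ with Frey curves $F_{ij}$ whose lowered level records the other primes of~$C$. For the first kind we take two families $G^\pm_{ij}$ of signature $(p,p,2)$. If $C$ is exceptional, level lowering replaces each Frey curve by a $2$-adic representation of $G_K$, and the one replacing $F_{ij}$ comes from an elliptic curve whose $j$-invariant essentially determines $\rad(C)$. We make no attempt to identify the newforms involved. Instead we use that, over finite fields, the traces of $G^\pm_{ij}$ and of $F_{ij}$ are governed by the eighth power residue class of the same element. Inertia at $r$ and complex conjugations supply Frobenius classes where this relation can be exploited. It forces one of the elliptic curves to define a rational point on a twisted modular curve of genus at least two, the twist being unramified outside $2$, $r$ and $\Sigma$. The uniform version of Faltings' theorem due to Dimitrov--Gao--Habegger \cite{DGH} then bounds the number of $j$-invariants.

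Obstructing newforms have recently been studied through their representations at a small prime by Freitas--Kraus \cite{FK}, who use the $2$-adic and $3$-adic representations for the Fermat equation over real quadratic fields, and in \cite{Legendre}, where the prime is~$r$.

Throughout, $\zeta=\zeta_r$, $L=\Q(\zeta)$, $K=L^+$, $n=(r-1)/2$, and $\fq_r$ is the prime of $K$ above~$r$. A \emph{pair} means $(i,j)$ with $1\leq i<j\leq n$.

\section{The Frey curves}\label{sec:Frey}

Let $U=\cO_K[1/2r]^\times$, let $v$ be the valuation of $K$ at $\fq_r$, and put $\omega_i=\zeta^i+\zeta^{-i}$. For $1\leq i\leq n$ and each pair $(i,j)$, set
\[
\vartheta_i=\frac{1+\zeta^i}{1-\zeta^i},\qquad
\kappa_i=-\vartheta_i^2=\frac{2+\omega_i}{2-\omega_i},\qquad
\theta_{ij}=\frac{\vartheta_i}{\vartheta_j},\qquad
\gamma_{ij}=\kappa_i-\kappa_j=\frac{4(\omega_i-\omega_j)}{(2-\omega_i)(2-\omega_j)}.
\]
The element $2+\omega_i$ is the square of a unit of $K$, while $2-\omega_i$ and $\omega_i-\omega_j$ generate $\fq_r$. Hence
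\[
L=K(\sqrt{-\kappa_i}),\qquad \theta_{ij}\in\cO_K^\times,\qquad
\kappa_i,\gamma_{ij}\in U,\qquad v(\kappa_i)=v(\gamma_{ij})=-1.
\]

Given a non-trivial primitive solution $(a,b,c)$ of \eqref{eq:rrp}, put
\[
s=a+b,\qquad d=a-b,\qquad f_i=d^2+\kappa_is^2=\frac{4(a^2+\omega_iab+b^2)}{2-\omega_i}.
\]
Then $f_i-f_j=\gamma_{ij}s^2$ and $sf_1\cdots f_n=4^nCc^p/r$, and $s,f_1,\dots,f_n$ are pairwise coprime in $\cO_K[1/2r]$. If a prime above $q\nmid2r$ divides some $f_i$, then $-a/b$ has order $r$ modulo $q$, so $q\equiv1\pmod r$.

All our curves have the shape
\[
E(A,B):\ Y^2=X(X^2+2AX+B).
\]
Writing $B'=B-A^2$, we have $\Delta=-64B^2B'$ and $c_4=16(B-4B')$. With $\gamma^*_{ij}=-\gamma_{ij}/(\kappa_i\kappa_j)$, the Frey curves are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &A&B&B'\\ \hline
F_{ij}&-(f_i+f_j)/2&f_if_j&-\gamma_{ij}^2s^4/4\\
G^+_{ij}&\gamma_{ij}s&\gamma_{ij}f_i&\gamma_{ij}f_j\\
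G^-_{ij}&\gamma^*_{ij}d&\gamma^*_{ij}f_i/\kappa_i&\gamma^*_{ij}f_j/\kappa_j\\
W&d&f_1&\kappa_1s^2
\end{array}
\]
The curve $F_{ij}$ is $Y^2=X(X-f_i)(X-f_j)$, a quadratic twist of a curve from \cite{Recipes}. The others are instances of the usual Frey curve of signature $(p,p,2)$, see \cite{BS}. Curves like $G^\pm_{ij}$ were used for $r=5$ by Dieulefait--Freitas \cite{DF}, and $W$ generalizes the curve used for $r=3$ in \cite{DG,BBF}. We need $W$ only in Section~\ref{sec:explicit}.

In each row $B$ and $B'$ are coprime in $\cO_K[1/2r]$. So these models are minimal and semistable away from $2r$, and $p$ divides the valuation of $\Delta$ at every prime not dividing~$2rC$.

\begin{lemma}\label{lem:inertia}
The Frey curves behave as follows at $\fq_r$.
\begin{enumerate}
\item If $r\nmid s$, the twists of $F_{ij}$ and $G^+_{ij}$ by $L/K$ have good reduction, and $G^-_{ij}$ has potentially good reduction with cyclic inertia of order~$4$.
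\item If $r\mid s$, then $F_{ij}$ has multiplicative reduction, the twist of $G^-_{ij}$ by $L/K$ has good reduction, and $G^+_{ij}$ has potentially good reduction with cyclic inertia of order~$4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v(B)=v(B')=e$, then $E(A,B)$ has integral $j$-invariant at $\fq_r$ and $v(\Delta)=3e$, so inertia acts through a cyclic group of order $4/\gcd(4,e)$. When this order is $2$, any ramified quadratic twist has good reduction. If $r\nmid s$, then $v(f_i)=-1$, and $e=-2,-2,1$ for $F_{ij},G_{ij}^+,G_{ij}^-$ respectively. If $r\mid s$, then $v(f_i)=0$; now $e=-1,2$ for $G^+_{ij},G^-_{ij}$, while $v(B)=0<v(B')$ for $F_{ij}$.
\end{proof}

We use the following known results, in the form given in \cite[Theorems 5--8]{FS}. The first is due to Freitas--Le Hung--Siksek, the third to Fujiwara, Jarvis and Rajaei, and the fourth to Hida and Blasius.
\begin{enumerate}[label=\textup{(\alph*)}]
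\item Non-modular elliptic curves over $K$ have only finitely many $j$-invariants.
\item If $p$ is large in terms of $K$ and $E/K$ is semistable above $p$, then $E[p]$ is irreducible.
\item Suppose in addition that $E$ is modular and that $p$ divides the valuations of its minimal discriminant above~$p$. Then $E[p]$ arises from a Hilbert newform of parallel weight $2$ and trivial character. Its level is the conductor of $E$ with those multiplicative primes removed at which $p$ divides the valuation of the minimal discriminant.
\item If such a newform has rational eigenvalues and some prime exactly divides its level, then it corresponds to an elliptic curve over $K$ whose conductor is that level.
\end{enumerate}

Let $C$ be exceptional, let $\Sigma$ be a finite set of primes $q\equiv1\pmod r$ containing those that divide $C$, and put $S=\Sigma\cup\{2,r\}$. The next proposition is a version of a standard argument going back to Mazur; compare \cite{FS} and \cite[\S2]{FK}.

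\begin{proposition}\label{prop:limit}
There is a sequence of non-trivial primitive solutions $(a_m,b_m,c_m)$ with exponents $p_m\to\infty$ such that $r$ divides either none of the integers $a_m+b_m$ \textup{(Case I)} or all of them \textup{(Case II)}, and the following holds. For each Frey curve $Z$, with specializations $Z_m$, there is a continuous representation $\rho_Z:G_K\to\GL_2(\Z_2)$ with cyclotomic determinant. Writing $\rho_{ij}$ and $\rho^\pm_{ij}$ for those attached to $F_{ij}$ and $G^\pm_{ij}$, we have:
\begin{enumerate}
\item If $\fq\nmid2rC$, then $\rho_Z$ is unramified at $\fq$, and for all large $m$ the curve $Z_m$ has good reduction at $\fq$ and $a_\fq(Z_m)=\tr\rho_Z(\Frob_\fq)$.
\item The representations $\rho^\pm_{ij}$ are unramified outside $S$.
\item Let $\tau$ be an element of inertia at $\fq_r$ acting non-trivially on $L$. In Case I, $\rho_{ij}(\tau)=-1$ and $\tr\rho^-_{ij}(\tau)=0$. In Case II, $\rho_{ij}(\tau)$ is unipotent, $\rho^-_{ij}(\tau)=-1$ and $\tr\rho^+_{ij}(\tau)=0$.
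\item Suppose that $C$ has a prime factor outside $S$, and let $Z$ be $F_{ij}$ or $W$. Then $\rho_Z$ is the $2$-adic Tate module of an elliptic curve over $K$. Above a prime $q\notin S$, this curve has multiplicative reduction if $q\mid C$ and good reduction otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Take solutions with $p_m\to\infty$ lying in one of the two cases. If some $(a,b)$ occurs infinitely often, then $c=\pm1$. We then pass to that constant subsequence and take for $\rho_Z$ the Tate module of $Z_m$; all assertions are clear.

Otherwise $j(Z_m)$ takes each value only finitely often, as it is a non-constant rational function of $a_m/b_m$. Where Lemma~\ref{lem:inertia} says that the twist of $Z_m$ by $L/K$ has good reduction at $\fq_r$, we apply what follows to that twist and twist back at the end. By (a)--(c), for large $m$ the module $Z_m[p_m]$ arises from a newform of level supported on $2rC$, and the exponents of this level are bounded. After passing to a subsequence, the newform $\ff$ is independent of $m$. Let $\lambda_m\mid p_m$ be the prime of congruence.

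Let $\fq\nmid2rC$. If $Z_m$ had multiplicative reduction at $\fq$ for infinitely many $m$, the congruences $a_\fq(\ff)\equiv\pm(\Norm\fq+1)\pmod{\lambda_m}$ would give an equality, contrary to the Ramanujan bound \cite{Blasius}. So the reduction is good for large $m$. Then $a_\fq(\ff)-a_\fq(Z_m)$ is divisible by $\lambda_m$ and takes finitely many values, so it vanishes for large $m$. By strong multiplicity one, $\ff$ has rational eigenvalues. Its $2$-adic representation is odd, hence realizable over $\Q_2$, and we let $\rho_Z$ be the action on a stable lattice. This proves (i). Part (ii) holds because $G^\pm_{ij}$ has good reduction above the primes $q\mid C$ outside~$S$.

In (iii), if $\fq_r$ does not divide the level, then $\tau$ acts trivially before twisting back. If $\fq_r$ divides it exactly once, then $\tau$ acts unipotently. In the case of inertia of order $4$, local--global compatibility \cite{Carayol,Taylor} shows that the trace of $\tau$ in the $\ell$-adic representation of $\ff$ is an integer independent of $\ell\neq r$. It is divisible by $p_m$ for all large $m$, so it is zero.

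Finally, let $q\mid C$ with $q\notin S$. No prime above $q$ divides any $f_i$, so $v_q(a_m+b_m)\equiv v_q(C)\pmod{p_m}$. For $Z=F_{ij}$ or $W$, every prime above $q$ therefore divides the level of $\ff$ exactly once, and (iv) follows from (d).
\end{proof}

Every Frey curve has a rational point of order $2$. By (i), all traces of $\rho_Z$ are even, so its image modulo $2$ has no element of order $3$. Thus the image of $\rho_Z$ is a pro-$2$ group.

\section{The trace of Frobenius modulo 64}\label{sec:counts}

In this section $k$ is a finite field with $|k|\equiv1\pmod{64}$, and $\chi$ is its quadratic character. Note that $-1$ is an eighth power and $2$ is a square in $k$. For $x\in k^\times$, let $o(x)\in\{1,2,4,8\}$ be the order of $x$ in $k^\times/k^{\times8}$. We write $\phi$ for the Frobenius endomorphism of an elliptic curve over $k$, and $a_k$ for its trace.

For $u\in k\setminus\{0,1\}$, consider the Legendre curve
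\[
E_u:\ y^2=x(x-1)(x-u),\qquad T=(0,0).
\]
We recall two facts from $2$-descent. A point $(x,y)\in E_u(k)$ lies in $2E_u(k)$ if and only if $x$, $x-1$, $x-u$ are all squares (possibly zero), and each of its halves then has abscissa $(r_1+r_2)(r_1+r_3)$ for suitable square roots $r_1,r_2,r_3$ of these elements. If $Q=2R$ is a nonzero rational point, then $\phi R-R\in\langle T\rangle$ if and only if $x(Q)$ is a square, where $x(Q)$ is to be replaced by $u$ when $Q=T$.

\begin{lemma}\label{lem:halving}
Let $1\leq e\leq3$, and let $R\in E_u(\overline k)$ satisfy $2^eR=T$ and $2R\in E_u(k)$. Then $\phi R-R\in\langle T\rangle$ if and only if $u$ is a $2^e$-th power in $k$.
\end{lemma}

\begin{proof}
For $e=1$ this was just recalled. The halves of $T$ have abscissa $w$ with $w^2=u$, which gives the case $e=2$. For $e=3$, put $w=x(4R)$. Then $x(2R)=(r_1+r_2)(r_1+r_3)$ with $r_1,r_2,r_3\in k$, where $r_1^2=w$, $r_2^2=w-1$, and $r_3=\xi r_1r_2$ for a square root $\xi$ of $-1$. Put $z=r_1+r_2$, so that $2zr_2=z^2-1$. We obtain
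\[
x(2R)=r_1z(1+\xi r_2)=\tfrac12\,\xi\,r_1(z-\xi)^2.
\]
This is a square exactly when $r_1$ is, that is, when $u=r_1^4$ is an eighth power.
\end{proof}

For $A=0$, the next lemma amounts to Gauss's criterion for $2$ to be a fourth power.

\begin{lemma}\label{lem:G}
Let $E=E(A,B)$ be an elliptic curve over $k$. Then $4\mid a_k(E)$ if and only if $\chi(B)=\chi(B')=-1$. In that case
\[
\gcd(a_k(E),16)=16/o(4B'/B).
\]
\end{lemma}

\begin{proof}
Over any finite field $k_0$ of odd characteristic,
\begin{equation}\label{eq:mod4}
\#E(k_0)\equiv2\pmod4\quad\Longleftrightarrow\quad B\text{ and }-B'\text{ are both non-squares}.
\end{equation}
Indeed, $E$ has full rational $2$-torsion exactly when $-B'$ is a square, the isogenous curve $E(-2A,-4B')$ has it exactly when $B$ is a square, and a half of $(0,0)$ has abscissa $\pm\sqrt B$. This gives the first assertion.

Assume that $4\mid\alpha$, where $\alpha=a_k(E)$. Put $\beta=\sqrt{-B'}$ and $k'=k(\beta)$. Moving the $2$-torsion point $T=(\beta-A,0)$ to the origin shows that over $k'$ the curve $E$ is the twist by $A-\beta$ of $E_\mu$, where $\mu=2\beta/(\beta-A)$. The norms to $k$ of $A-\beta$ and $\mu$ are $B$ and $4B'/B$. In particular the twist is non-trivial. So, identifying $E_\mu$ with $E$ over $\overline k$, the Frobenius of $E_\mu/k'$ is
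\[
\Phi=-\phi^2=|k|-\alpha\phi.
\]
Suppose that $2^e\mid\alpha$ with $e\in\{2,3\}$, and take $R$ with $2^eR=T$. Then $\Phi R-R=(\alpha/2^e)\,\phi T$, so $2R\in E_\mu(k')$. As $\phi T\notin\langle T\rangle$, Lemma~\ref{lem:halving} over $k'$ shows that $2^{e+1}\mid\alpha$ if and only if $\mu$ is a $2^e$-th power in $k'$. This holds if and only if its norm $4B'/B$ is a $2^e$-th power in $k$. Since $4B'/B$ is a square, the formula follows.
\end{proof}

\begin{lemma}\label{lem:F}
Let $N=\#E_u(k)$.
\begin{enumerate}
\item If $\chi(1-u)=-1$, then $\gcd(N,32)=32/o(u)$.
\item If $\chi(1-u)=1$, then $8\mid N$. If also $\chi(u)=1$, then $16\mid N$, and moreover
\[
o(u)=1\ \Longrightarrow\ N\not\equiv32\pmod{64},\qquad
o(u)=2\ \Longrightarrow\ N\not\equiv16\pmod{64}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Neither $(1,0)$ nor $(u,0)$ lies in $2E_u(k)$. Hence $2^{e+2}\mid N$ if and only if $T\in2^eE_u(k)$. We must show, for $1\leq e\leq3$, that this happens exactly when $u$ is a $2^e$-th power. This is clear for $e=1$, and necessity follows from Lemma~\ref{lem:halving}. Conversely, let $u$ be a $2^e$-th power with $e\geq2$. By induction there is $R$ with $2^eR=T$ and $2R$ rational, and then $\phi R-R\in\langle T\rangle$. A half $R_1$ of $(1,0)$ satisfies $\phi R_1-R_1=T$. So one of $R$ and $R+R_1$ is rational, and $2^e(R+R_1)=T$.

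(ii) The point $(1,0)$ lies in $2E_u(k)$, so $8\mid N$. If $u$ is also a square, then all the $4$-torsion is rational, so $\phi=1+4D$ on the $2$-adic Tate module and $N=16\det D$. From $\det\phi=|k|$ we get $4\mid\tr D$.

Now let $u=t^4$ with $t\in k$, and put $w=t^2$ and $\nu=\chi(1-w)=\chi(1+w)$. Let $P$ be a half of $T$ with abscissa $w$, and let $2R=P$. Then $DT=\phi R-R$ lies in $\langle T\rangle$ by Lemma~\ref{lem:halving}. It is zero exactly when $P\in2E_u(k)$, that is, when $\nu=1$. As $\tr D$ is even,
\begin{equation}\label{eq:parity}
\det D\text{ is even}\quad\Longleftrightarrow\quad\nu=1.
\end{equation}

Suppose that $\chi(t)=\nu$. The isogenous curve $E_u/\langle T\rangle$ is
\[
y^2=x\bigl(x+(1+w)^2\bigr)\bigl(x+(1-w)^2\bigr).
\]
The differences of its roots are $\pm(1+w)^2$, $\pm(1-w)^2$ and $\pm(2t)^2$. They are squares, so its Frobenius is $1+4D'$, where $D'$ has the same trace and determinant as $D$. Their ratios are fourth powers, so Lemma~\ref{lem:halving} with $e=2$, applied at each of the three points of order $2$, shows that $D'$ is scalar modulo $2$. Since $4\mid\tr D'$, it follows that $-\det D'$ is a square modulo $4$. Thus
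\begin{equation}\label{eq:scalar}
\chi(t)=\nu\quad\Longrightarrow\quad\det D\equiv0\text{ or }3\pmod4.
\end{equation}
By \eqref{eq:parity} and \eqref{eq:scalar}, $\det D\equiv2\pmod4$ forces $\chi(t)=-1$, and $\det D\equiv1\pmod4$ forces $\chi(t)=1$. These are the two implications claimed.
\end{proof}

\section{Subgroups of $\SL_2(\Z_2)$ of small genus}\label{sec:groups}

Let $\Gamma(2^e)$ denote the kernel of reduction modulo $2^e$ on $\SL_2(\Z_2)$.

\begin{lemma}\label{lem:lattice}
Let $P\subset\GL_2(\Q_2)$ be a compact group and $H\subset\SL_2(\Q_2)$ a closed normal subgroup of $P$, with $\tr h\equiv2\pmod{16}$ for all $h\in H$. Then $H$ acts trivially on $\Lambda/4\Lambda$ for some $P$-stable lattice $\Lambda$.
\end{lemma}

\begin{proof}
We have $16\mid\det(1-h)$ for all $h\in H$. By Katz \cite[Theorem~1]{Katz}, this implies that there are $H$-stable lattices $\Lambda_2\subset\Lambda_1$, of index $16$, with $H$ acting trivially on the quotient. So, in a suitable basis, the two rows of every $h-1$ are divisible by $2^e$ and $2^{4-e}$ respectively, for some $0\leq e\leq2$. As $\det h=1$, both diagonal entries of $h$ are $1$ modulo $4$. Rescaling one basis vector gives a lattice $\Lambda_0$ with $(h-1)\Lambda_0\subset4\Lambda_0$ for all $h\in H$. By normality each $g\Lambda_0$ with $g\in P$ has the same property, and we take $\Lambda=\sum_{g\in P}g\Lambda_0$.
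\end{proof}

For a closed subgroup $H\subset\Gamma(4)$, let $X_H$ be the quotient of the modular curve $X(16)$ by the image of $H$ in $\SL_2(\Z/16\Z)$. Put
\[
h_1=\mat1401,\qquad h_2=\mat1081,\qquad\Gamma_*=\langle h_1\rangle\,\Gamma(8).
\]

\begin{lemma}\label{lem:genus}
If $X_H$ has genus at most $1$, then $H$ contains a $\GL_2(\Z_2)$-conjugate of $\Gamma_*$.
\end{lemma}

\begin{proof}
The map $1+4D\mapsto D$ identifies the Galois group $\Gamma(4)/\Gamma(16)$ of $X(16)\to X(4)$ with the additive group $\mathfrak g$ of trace zero matrices over $\Z/4\Z$. The curve $X(4)$ has genus $0$, and the cover is branched only over its six cusps. These correspond to the primitive vectors $\pm(x,y)$ modulo $4$, with inertia generated by $\mat{-xy}{x^2}{-y^2}{xy}$. The six generators are therefore $N_l$ and $N_l+2I$ for $l=1,2,3$, where
\[
N_1=\mat0100,\qquad N_2=\mat00{-1}0,\qquad N_3=\mat{-1}1{-1}1.
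\]
The $N_l$ form a basis of $\mathfrak g$, and $2(N_1+N_2+N_3)=2I$.

Let $\mathfrak h\subset\mathfrak g$ be the image of $H$, and let $e_1,\dots,e_6$ be the orders of the six generators in $\mathfrak g/\mathfrak h$. By Riemann--Hurwitz,
\begin{equation}\label{eq:RH}
2\,\mathrm{genus}(X_H)-2=[\mathfrak g:\mathfrak h]\Bigl(4-\sum 1/e_i\Bigr),
\end{equation}
so $\sum1/e_i\geq4$. In particular $\mathfrak h$ contains one of the six generators.

Suppose that $2N_l\notin\mathfrak h$ for some $l$. The two generators with this index contribute $1/2$ to the sum, so at least three of the other four lie in $\mathfrak h$. Then $\mathfrak h$ contains $2I$ and both $2N_{l'}$ with $l'\neq l$. Hence it contains $2N_l$, a contradiction. So $\mathfrak h\supset2\mathfrak g$, which means that $H\cap\Gamma(8)$ maps onto $\Gamma(8)/\Gamma(16)$. By repeated squaring and closedness, $H\supset\Gamma(8)$. The lemma follows, since each of the six generators is conjugate to $N_1$.
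\end{proof}

Formula \eqref{eq:RH} also shows that conjugating $H$ in $\GL_2(\Z_2)$ does not change the genus.

\begin{lemma}\label{lem:star}
Let $g\in\GL_2(\Z_2)$.
\begin{enumerate}
\item If $g$ is unipotent and $\tr(gh)\equiv2\pmod{32}$ for all $h\in\Gamma_*$, then $g\in\Gamma_*$.
\item The trace is not constant modulo $64$ on $g\Gamma_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $g=1+\mat xyz{-x}$ with $x^2=-yz$. As $\tr(gh_1)=2+4z$ and $\tr(gh_2)=2+8y$, we get $8\mid z$ and $4\mid y$, and then $8\mid x$.

(ii) We have $\tr(g(h_1-1))=4g_{21}$ and $\tr(g(h_1-1)(h_2-1))=32g_{11}$. If the trace were constant modulo $64$, both would be divisible by $64$, and the first column of $g$ would be even.
\end{proof}

\section{Forcing a small 2-adic image}\label{sec:forcing}

We return to an exceptional $C$ and the representations of Proposition~\ref{prop:limit}. Let $\cG$ be the absolute Galois group of $K(\mu_{2^\infty})$. Let $\cH\subset\cG$ consist of the elements that fix the eighth roots of all elements of $U$ and are trivial modulo $16$ under all the $\rho^\pm_{ij}$. It is a closed normal subgroup of $G_K$, and it contains the inertia groups at all primes outside~$S$. Put $H_{ij}=\rho_{ij}(\cH)$. The aim of this section is the following result.

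\begin{proposition}\label{prop:key}
For some pair $(i,j)$ there is a $G_K$-stable lattice in $\rho_{ij}\otimes\Q_2$ with respect to which $H_{ij}\subset\Gamma(4)$ and $X_{H_{ij}}$ has genus at least~$2$.
\end{proposition}

We first transfer the results of Section~\ref{sec:counts} to $\cG$. Let $\chi_{ij}$ and $\delta$ be the quadratic characters of $\cG$ attached to $\sqrt{\gamma_{ij}}$ and to $L$. As $\cG$ fixes $\sqrt{-1}$, the character $\delta$ is also attached to each $\sqrt{\kappa_i}$. For $g\in\cG$, set
\[
\eps^\pm_{ij}(g)=\begin{cases}-1&\text{if }4\mid\tr\rho^\pm_{ij}(g),\\ \phantom{-}1&\text{otherwise.}\end{cases}
\]
The functions $\chi_{ij}$, $\delta$ and $\eps^\pm_{ij}$ are constant on cosets of $\cH$.

A \emph{test prime} for $g\in\cG$ is a prime $\fq\nmid2rC$ of $K$ with a Frobenius element that agrees with $g$ on $K(\mu_{64},U^{1/8})$ and under all $\rho_{ij}$ and $\rho^\pm_{ij}$ modulo $64$. Test primes exist by Chebotarev's theorem. The residue field $k$ satisfies $|k|\equiv1\pmod{64}$, and for $x\in U$ the number $o(x)$ is the order of the root of unity $g(x^{1/8})/x^{1/8}$.

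Given a test prime, take $m$ so large that Proposition~\ref{prop:limit}(i) applies to all the Frey curves, and reduce the $m$-th solution modulo $\fq$. Then $s$ and the $f_i$ are nonzero in $k$. Put $\eta_i=\chi(f_i)$ and, for a given pair, $u=f_j/f_i$. We have $1-u=\gamma_{ij}s^2/f_i$, and $F_{ij}$ is the twist of $E_u$ by $f_i$. Hence
\begin{equation}\label{eq:Ftrace}
\chi(1-u)=\eta_i\chi_{ij}(g),\qquad
\tr\rho_{ij}(g)\equiv\eta_i\bigl(2-\#E_u(k)\bigr)\pmod{64}.
\end{equation}
The ratio $B'/B$ equals $u$ for $G^+_{ij}$ and $\theta_{ij}^2u$ for $G^-_{ij}$. Lemma~\ref{lem:G} gives
\begin{align}
\eps^+_{ij}(g)=-1&\iff\eta_i=\eta_j=-\chi_{ij}(g),\label{eq:plus}\\
\eps^-_{ij}(g)=-1&\iff\eta_i=\eta_j=-\delta(g)\chi_{ij}(g),\label{eq:minus}
\end{align}
and, when the respective condition holds,
\begin{equation}\label{eq:octic}
\gcd(\tr\rho^+_{ij}(g),16)=\frac{16}{o(4u)},\qquad
\gcd(\tr\rho^-_{ij}(g),16)=\frac{16}{o(4\theta_{ij}^2u)}.
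\end{equation}
By Lemma~\ref{lem:F}, we have $\#E_u(k)\equiv4\pmod8$ exactly when $u$ and $1-u$ are both non-squares. So $\tr\rho_{ij}(g)$ is congruent modulo $8$ to $2\eta_i$ if $\eta_i=\eta_j$, and to $2\chi_{ij}(g)$ otherwise. In view of \eqref{eq:plus}, this says that
\begin{equation}\label{eq:mod8}
\tr\rho_{ij}(g)\equiv2\chi_{ij}(g)\eps^+_{ij}(g)\pmod8\qquad\text{for all }g\in\cG.
\end{equation}

Fix $\tau$ as in Proposition~\ref{prop:limit}(iii). It lies in $\cG$, it fixes the eighth roots of $2$ and of $\theta_{ij}$, and $\delta(\tau)=\chi_{ij}(\tau)=-1$.

\begin{lemma}\label{lem:tau}
For every pair and every $h\in\cH$ we have $\tr\rho_{ij}(h)\equiv2\pmod{16}$. Moreover, $\tr\rho_{ij}(h)\not\equiv34\pmod{64}$ in Case I, and $\tr\rho_{ij}(\tau h)\equiv2\pmod{32}$ in Case II.
\end{lemma}

\begin{proof}
Take a test prime for $\tau h$. In Case I we have $16\mid\tr\rho^-_{ij}(\tau h)$. By \eqref{eq:minus} and \eqref{eq:octic}, $\eta_i=-1$ and $o(u)=1$. Then \eqref{eq:Ftrace} gives $\chi(1-u)=1$ and
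\[
\tr\rho_{ij}(h)=-\tr\rho_{ij}(\tau h)\equiv2-\#E_u(k)\pmod{64}.
\]
Both claims now follow from Lemma~\ref{lem:F}(ii).

In Case II we have $16\mid\tr\rho^+_{ij}(\tau h)$. By \eqref{eq:plus} and \eqref{eq:octic}, $\eta_i=1$ and $o(u)=1$. So $\chi(1-u)=-1$, and Lemma~\ref{lem:F}(i) gives $\tr\rho_{ij}(\tau h)\equiv2\pmod{32}$. The same holds with $\tau^{-1}$ in place of $\tau$. Since $\rho_{ij}(\tau)+\rho_{ij}(\tau)^{-1}=2$, adding the two congruences gives $\tr\rho_{ij}(h)\equiv2\pmod{16}$.
\end{proof}

This will be enough in Case I. In Case II we need two more cosets of $\cH$, which the next lemma provides.

\begin{lemma}\label{lem:sigma}
In Case II, suppose that $\rho_{ij}(\tau)\in H_{ij}$ for every pair. Then there are a pair $(i,j)$ and an element $\sigma\in\cG$ fixing $\sqrt{\theta_{ij}}$ such that $\delta(\sigma)=1$ and $\eps^-_{ij}(\sigma)=-1$.
\end{lemma}

\begin{proof}
By hypothesis $\rho_{ij}(g\tau)\in\rho_{ij}(g\cH)$. Since $\chi_{ij}(\tau)=-1$, formula \eqref{eq:mod8} gives
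\begin{equation}\label{eq:flip}
\eps^+_{ij}(g\tau)=-\eps^+_{ij}(g)\qquad\text{for all }g\in\cG.
\end{equation}
Let $\sigma\in\ker\delta$. By \eqref{eq:plus} and \eqref{eq:minus} we have $\eps^-_{ij}(\sigma)=\eps^+_{ij}(\sigma)$. As $\rho^-_{ij}(\tau)=-1$, it follows that $\eps^-_{ij}(\sigma\tau)=-\eps^+_{ij}(\sigma\tau)$. So one of these two signs is $-1$, for every pair. At a test prime for $\sigma\tau$ the $\eta_i$ therefore have a common value $\eta$. By \eqref{eq:flip} and \eqref{eq:plus},
\[
\psi(\sigma):=\chi_{ij}(\sigma)\eps^+_{ij}(\sigma)=\chi_{ij}(\sigma\tau)\eps^+_{ij}(\sigma\tau)=\eta
\]
is independent of the pair. It suffices to find $\sigma\in\ker\delta$ and a pair such that $\sigma$ fixes $\sqrt{\theta_{ij}}$ and $\chi_{ij}(\sigma)=-\psi(\sigma)$.

For $t\in\F_r^\times$, let $\iota_t:\overline K\to\mathbb C$ be an embedding sending $\zeta$ to $\exp(2\pi\sqrt{-1}\,t/r)$. Let $\mathbf c_t\in G_K$ be the corresponding complex conjugation, and put $\sigma_t=\mathbf c_t\mathbf c_{2t}$. This element fixes all roots of unity, so it lies in $\ker\delta$. For $x\in K^\times$, it fixes $\sqrt x$ exactly when $\iota_t(x)\iota_{2t}(x)>0$. We have
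\[
\iota_t(\gamma_{ij})=\cot^2\frac{\pi ti}r-\cot^2\frac{\pi tj}r,\qquad
\iota_t(\theta_{ij})=\cot\frac{\pi ti}r\Big/\cot\frac{\pi tj}r.
\]
Both numbers are positive for $t=1$. For $t=2$, both are positive if $j<r/4$, while if $i>r/4$ the first is negative and the second positive. Hence $\sigma_1$ fixes $\sqrt{\theta_{n-1,n}}$, and $\chi_{n-1,n}(\sigma_1)=-1$. If $r\geq11$, then $\sigma_1$ also fixes $\sqrt{\theta_{12}}$, and $\chi_{12}(\sigma_1)=1$. In that case one of these two pairs works, whatever the value of $\psi(\sigma_1)$.

Let $r=7$. By Galois conjugation, for each $t$ there is a pair such that $\sigma_t$ fixes $\sqrt{\theta_{ij}}$ and $\chi_{ij}(\sigma_t)=-1$. We need $\psi(\sigma_t)=1$ for some $t$. As $\sigma_1\sigma_2\sigma_4=1$, it is enough to show that $\psi$ is a character. The image of $\rho^+_{ij}$ is a pro-$2$ group, so in a suitable basis $\rho^+_{ij}(g)=\mat{*}{y(g)}{2z(g)}{*}$ with $y(g),z(g)\in\Z_2$. Modulo $2$ the functions $y$ and $z$ are additive, and on $\cG$ we have $\tr\rho^+_{ij}\equiv2+2yz\pmod4$. Thus $\eps^+_{ij}=(-1)^{yz}$. Both $y(\tau)$ and $z(\tau)$ are odd, so \eqref{eq:flip} forces $y\equiv z\pmod2$ on $\cG$. Hence $\eps^+_{ij}$ is a character, and so is $\psi$.
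\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemmas~\ref{lem:tau} and~\ref{lem:lattice}, we may choose $G_K$-stable lattices with $H_{ij}\subset\Gamma(4)$ for all pairs. Suppose that every $X_{H_{ij}}$ has genus at most $1$. By Lemma~\ref{lem:genus}, we may choose bases so that $H_{ij}\supset\Gamma_*$ for all pairs. In Case I this contradicts Lemma~\ref{lem:tau}, because $\tr(h_1h_2)=34$.

In Case II, Lemmas~\ref{lem:tau} and~\ref{lem:star}(i) give $\rho_{ij}(\tau)\in H_{ij}$ for all pairs. Take $(i,j)$ and $\sigma$ from Lemma~\ref{lem:sigma}. Then
\begin{equation}\label{eq:same}
\rho_{ij}(\sigma\cH)=\rho_{ij}(\sigma\tau\cH).
\end{equation}
Let $g\in\sigma\cH\cup\sigma\tau\cH$, and take a test prime for $g$. We have $\rho^-_{ij}(g)\equiv\pm\rho^-_{ij}(\sigma)\pmod{16}$. So \eqref{eq:minus} gives $\eta_i=\eta_j=-\chi_{ij}(\sigma)$, and \eqref{eq:octic} shows that $o(4\theta_{ij}^2u)$ does not depend on $g$ or on the test prime. The same is true of $o(4\theta_{ij}^2)$, which is $1$ or $2$ because $2\theta_{ij}$ is a square in $k$. In a cyclic group of order $8$, the orders of $xy$ and $y$ determine that of $x$ when $y^2=1$. Therefore $o=o(u)$ is also constant, and $o\in\{1,2,4\}$ since $u$ is a square.

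Put $N(g)=2+\chi_{ij}(\sigma)\tr\rho_{ij}(g)$. By \eqref{eq:Ftrace} we have $N(g)\equiv\#E_u(k)\pmod{64}$, and $1-u$ is a non-square for $g\in\sigma\cH$ and a square for $g\in\sigma\tau\cH$. Lemma~\ref{lem:F} yields the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
o&g\in\sigma\cH&g\in\sigma\tau\cH\\ \hline
4&N(g)\equiv8\pmod{16}&N(g)\equiv0\pmod{16}\\
2&N(g)\equiv16\pmod{32}&N(g)\not\equiv16\pmod{64}\\
1&N(g)\equiv0\pmod{32}&N(g)\not\equiv32\pmod{64}
\end{array}
\]
By \eqref{eq:same}, both conditions of the relevant row hold on all of $\sigma\cH$. For $o=4$ they are incompatible. For $o=2$ and $o=1$ they give $N\equiv48$ and $N\equiv0\pmod{64}$ respectively. The trace is then constant modulo $64$ on $\rho_{ij}(\sigma)\Gamma_*$, contrary to Lemma~\ref{lem:star}(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

We use the theorem of Dimitrov--Gao--Habegger \cite[Theorem~1.1]{DGH}: a smooth projective geometrically connected curve of genus at least $2$ over a number field has at most $c_0^{1+\varrho}$ rational points, where $\varrho$ is the Mordell--Weil rank of its Jacobian and $c_0$ depends only on the genus and on the degree of the field. For mere finiteness, and so for Corollary~\ref{cor:main}(i), Faltings' theorem suffices.

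\begin{proof}[Proof of Theorem~\ref{thm:main}]
We regard $X(16)$ as a geometrically connected curve over $\Q(\mu_{16})$. It has good reduction away from $2$, and the action of $\SL_2(\Z/16\Z)$ is defined over that field. Let $K'$ be generated over $K(\mu_{16})$ by the $2$-torsion points of the Jacobians of the finitely many curves $X_H$. This field depends only on $r$. Let $G_S$ be the Galois group of its maximal extension unramified outside $S$. By Kummer theory and the $S$-unit theorem,
\[
d_S:=\dim H^1(G_S,\F_2)=O_r(1+|\Sigma|).
\]

At most $2^{|S|}$ radicals are supported on $S$. Let $C$ be as in the theorem, with a prime factor outside $S$. By Proposition~\ref{prop:limit}(iv), the lattice in Proposition~\ref{prop:key} is the Tate module of an elliptic curve $E/K$. A prime $q\notin S$ divides $C$ exactly when $j(E)$ is non-integral above $q$. So $j(E)$ determines $\rad(C)$ up to $2^{|S|}$ possibilities, and it remains to count the values of $j(E)$.

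Choose a basis of $E[16]$ that defines a point $x\in X(16)(\overline K)$. Let $P$ and $\overline H$ be the images of $G_{K(\mu_{16})}$ and of $\cH$ in $\SL_2(\Z/16\Z)$. Then $P$ is a $2$-group, $\overline H$ is normal in $P$, and $P/\overline H$ acts on the curve $Y=X(16)/\overline H$, which has genus at least $2$. Since $\cH$ contains the inertia groups outside $S$, the action on $E[16]$ defines a homomorphism
\[
\xi:G_S\longrightarrow P/\overline H.
\]
The group $G_{K'}$ acts on the image of $x$ in $Y$ through $\xi$. Hence this image is a $K'$-rational point of the twist $Y_\xi$ of $Y$ by $\xi$, and this point determines $j(E)$.

The number of possibilities for $(P,\overline H)$ is absolutely bounded. The maximal pro-$2$ quotient of $G_S$ is generated by $d_S$ elements, so each of them allows at most $|P|^{d_S}$ homomorphisms $\xi$. Let $J$ be the Jacobian of $Y_\xi$. It has good reduction outside $S$. By the choice of $K'$, the group $G_S$ acts on $J[2]$ through a $2$-group, so $J[2]$ is a successive extension of trivial modules $\F_2$. Therefore
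\[
\operatorname{rank}J(K')\leq\dim H^1(G_S,J[2])\leq2d_S\dim J,
\]
where $\dim J$ is at most the genus of $X(16)$. By \cite{DGH}, all the curves $Y_\xi$ together have at most $\exp(O_r(1+|\Sigma|))$ points over $K'$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) is the case $\Sigma=\emptyset$ of the theorem.

For (ii), write $C=C_0C_1$, where $C_1$ is the largest divisor of $C$ composed of primes $q\equiv1\pmod r$. Put $M=M_r$ and $T=(\log X)^{2M+2}$. For a given $C_1$, the exceptional $C$ give at most $M^{1+\omega(C_1)}$ values of $\rad(C_0)$, where $\omega$ counts distinct prime factors. The number of integers up to $Y$ with a given radical $R$ is at most
\[
\sum_{\rad(m)=R}(Y/m)^{1/2}=Y^{1/2}\prod_{q\mid R}(q^{1/2}-1)^{-1}\leq4Y^{1/2}.
\]
So the number of exceptional $C\leq X$ with $C_1\leq X/T$ is
\[
\ll_r\sum_{C_1\leq X/T}M^{\omega(C_1)}\Bigl(\frac X{C_1}\Bigr)^{1/2}
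\leq\frac X{T^{1/2}}\sum_{m\leq X}\frac{M^{\omega(m)}}m\ll_r\frac X{\log X}.
\]
The remaining $C\leq X$ have $C_0<T$. By Landau's classical estimate, the number of integers up to $Y$ composed of primes $q\equiv1\pmod r$ is $O_r(Y(\log Y)^{-1+1/(r-1)})$. Taking $Y=X/C_0$ and summing over $C_0<T$ gives the stated bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

Suppose that $C$ satisfies the hypotheses and is exceptional. We may take $\Sigma=\emptyset$. Let $E$ be the elliptic curve attached to $W$ by Proposition~\ref{prop:limit}(iv). We first determine its $2$-torsion field; a similar step occurs for $r=3$ in \cite{BBF}.

The $2$-adic image of $E$ is a pro-$2$ group, so $E$ has a rational point of order $2$, and we can write $E=E(A_0,B_0)$. The curves $W_m$ have full $2$-torsion over $L$. By Proposition~\ref{prop:limit}(i) and \eqref{eq:mod4}, one of $B_0$ and $-B_0'$ is a square modulo almost every prime of $K$ that splits in $L$. A group is not the union of two proper subgroups, so by Chebotarev's theorem one of these two elements is a square in $L$. After a $2$-isogeny we may assume that it is $-B_0'$. Thus $K(E[2])\subset L$.

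Let $\fq\mid3$. The order of $3$ modulo $r$ is divisible by $4$, so $\fq$ is inert in $L$ and $\Norm\fq\equiv1\pmod4$. Hence $\pm\kappa_1$ are non-squares modulo $\fq$. As $3\nmid C$, the curve $W_m$ has good reduction at $\fq$ for large $m$, so $3\nmid s$. Therefore $f_1$ is congruent modulo $\fq$ to $\kappa_1$ or to $1+\kappa_1=4\kappa_1/(2+\omega_1)$, and it is a non-square in both cases. By \eqref{eq:mod4},
\[
\#E(\F_\fq)=\#W_m(\F_\fq)\equiv2\pmod4.
\]
So $E$ does not have full $2$-torsion over $K$, and $K(E[2])=L$.

It follows that $E$ is given by $Y^2=X(X-\alpha)(X-\overline\alpha)$ with $\alpha\in L\setminus K$. Put $\lambda=\alpha/\overline\alpha$, so that
\[
j(E)=\frac{2^8(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.
\]
Since $j(E)$ is integral away from $2rC$, the element $\lambda$ is a unit there. By the hypotheses on orders modulo $r$, every prime of $L$ dividing $2rC$ is fixed by complex conjugation, so $\lambda$ is a unit at these primes too. All conjugates of $\lambda$ have absolute value $1$, so it is a root of unity by Kronecker's theorem. Its order divides $2r$, and $\lambda\neq1$. Hence $1-\lambda$ is a unit away from $2r$, and $j(E)$ is integral away from $2r$. But $C$ has a prime factor other than $2$ and $r$, above which $E$ has multiplicative reduction. This contradiction proves the theorem. \qed

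\end{document}
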